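# Charge instead of energy: a short proof of global magnetic confinement for the 1.5D Vlasov–Maxwell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Nguyen, Nguyen and Strauss on global classical solutions of the 1.5D relativistic Vlasov–Maxwell system in an interval with a confining magnetic field. The charge that crosses a light ray is at most the total charge. This bounds the field linearly by the largest particle momentum, even when the particles move in an arbitrary prescribed field. The plain Picard iteration therefore converges in $C^1$ on a time interval independent of the data. The proof uses no energy identity, no estimate for derivatives of the particle density, and no regularization.

## 1. The theorem

Let $\Omega=(0,1)$. For $v\in\mathbb R^2$ write
$$v_0=\sqrt{1+|v|^2},\qquad \hat v=v/v_0,\qquad \langle g\rangle=\int_{\mathbb R^2}g\,dv .$$
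The unknowns are the density $f(t,x,v)$ and the field $F=(E_1,E_2,B)(t,x)$. The external magnetic field is $\psi'(x)$. Put
$$k_\pm=E_2\pm B,\qquad K_F=(E_1,E_2)+(B+\psi')(\hat v_2,-\hat v_1).$$
The system and its initial conditions are
$$\partial_tf+\hat v_1\partial_xf+K_F\cdot\nabla_vf=0,\qquad f|_{t=0}=f^0,\tag{V}$$
$$\begin{gathered}\partial_xE_1=\langle f\rangle,\qquad \partial_tE_1=-\langle\hat v_1f\rangle,\qquad(\partial_t\pm\partial_x)k_\pm=-\langle\hat v_2f\rangle,\\ E_1(0,0)=\lambda,\qquad k_\pm|_{t=0}=k^0_\pm=E_2^0\pm B^0 .\end{gathered}\tag{M}$$
At the walls we impose
$$k_+(t,0)=r_0k_-(t,0)+b_0(t),\qquad k_-(t,1)=r_1k_+(t,1)+b_1(t),\tag{B}$$
where $r_0,r_1$ are arbitrary real constants. At the wall $x=i$, the choice $r_i=-1$ prescribes $E_2$, the choice $r_i=1$ prescribes $B$, and $r_i=0$ prescribes the incoming wave.

A *$C^1$ solution* on $[0,T]$ is a pair $F\in C^1([0,T]\times\overline\Omega)$, $f\in C^1([0,T]\times\Omega\times\mathbb R^2)$ satisfying (V), (M) and (B). We assume no decay of $f$, since (V) alone will force compact support.

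If $f^0$ vanishes near the walls, then (B) and its time derivative at $t=0$ give the necessary corner conditions
$$\begin{aligned}b_0(0)&=(k^0_+-r_0k^0_-)(0),& b_0'(0)&=-(k^0_++r_0k^0_-)'(0),\\ b_1(0)&=(k^0_--r_1k^0_+)(1),& b_1'(0)&=(k^0_-+r_1k^0_+)'(1).\end{aligned}\tag{C}$$

**Theorem.** *Let $\psi\in C^2(\Omega)$ be unbounded in every neighbourhood of $0$ and of $1$. Let $0\le f^0\in C^1_c(\Omega\times\mathbb R^2)$ and $\lambda\in\mathbb R$, and let $k^0_\pm\in C^1[0,1]$ and $b_0,b_1\in C^1[0,\infty)$ satisfy* (C). *Then* (V), (M), (B) *has a unique global $C^1$ solution. Moreover $f\ge0$, and $f\in C^1_c([0,T]\times\Omega\times\mathbb R^2)$ for every $T>0$.*

### Relation to the original statement

Theorem 1.1 of [1] assumes $|\psi|\ge c_0\operatorname{dist}(x,\partial\Omega)^{-\gamma}-c_0^{-1}$ with $c_0,\gamma>0$. This implies our hypothesis on $\psi$.

The arXiv version of [1] prescribes both $E_2=E_2^b$ and $B=B^b$ at both walls, with no compatibility condition. Read literally, that problem is overdetermined and need not have a solution. For example, take zero initial data and $E_2^b(t,0)=-B^b(t,0)=t^2$. Then $f=0$ by (3) below, so $k_-(t,0)=k_-^0(t)=0$ for $t\le1$. The boundary data instead demand $k_-(t,0)=2t^2$.

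This kind of overdetermination is pointed out in [6, §1.3]. There is also an erratum [2] to [1], whose text I have not seen. Condition (B) covers every way of keeping one of the two conditions at each wall. It also covers the incoming data, which are the only boundary data in the representation formulas of [1, Lemma 2.1].

For the literal problem, the Theorem gives the conclusion of [1] for exactly those data for which it can hold.

**Corollary.** *Assume the hypotheses of* [1, Theorem 1.1]. *Put*
$$r_0=r_1=0,\qquad b_0=(E_2^b+B^b)(\cdot,0),\qquad b_1=(E_2^b-B^b)(\cdot,1).$$
*The problem with all four traces prescribed has a global $C^1$ solution if and only if* (C) *holds and the solution given by the Theorem satisfies*
$$k_-(\cdot,0)=(E_2^b-B^b)(\cdot,0),\qquad k_+(\cdot,1)=(E_2^b+B^b)(\cdot,1).$$
*The solution is then unique, and $f$ is nonnegative and compactly supported on bounded time intervals.*

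Indeed, the four trace conditions are equivalent to (B) together with these two identities.

### Previous work and what is new

Glassey and Schaeffer [3] proved global existence on the whole line. They bound the field by the flux of *energy* through a light cone, and its derivatives by the splitting method of Glassey and Strauss [4]. The proof in [1] adapts this argument and adds confinement by means of the canonical momentum. It then estimates $\nabla f$ for $C^2$ solutions, smooths the data, and refers to [5, §5.8] for convergence of an iteration.

That is the simplest earlier proof I know. The extension to an annulus by Jang, Strain and Wong [6] follows the same plan. Filbet, Guo and Shu [7] treat an interval with absorbing walls, where $f$ is generally not smooth. The recent three-dimensional result [11] concerns smooth data in the whole space and is not used here.

What is new is the proof, which rests on two observations about the Picard map $\Phi$ acting on fields.

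1. Conservation of *charge* alone gives
$$\|\Phi F\|_t\le A\Big(1+\int_0^t\|F\|_s\,ds\Big)$$
for every $C^1$ field $F$, where $\|\cdot\|_t$ is the supremum norm up to time $t$. This replaces the entire energy argument and applies directly to the iterates.
2. The same flux identity, with a different weight, bounds $\Phi F-\Phi G$ in $C^1$ by the time integral of $\|F-G\|_s$. This one estimate gives convergence, $C^1$ regularity and uniqueness.

The weaker hypothesis on $\psi$ and the arbitrary coefficients $r_i$, including amplifying walls $|r_i|>1$, are by-products.

Several ingredients are borrowed. Lemma 1 simplifies the confinement argument of [1]. Inequality (11) is the elementary inequality behind the cone estimate of [3, 1]. The weight $\hat v_2/(\pm1-\hat v_1)$ comes from the splitting in [4, 3]. Fixed-point formulations along characteristics were used for a reduced laser–plasma model in [8, 9]. A field bound linear in the largest momentum, closed by Gronwall's inequality, appears for the nonrelativistic system in [10], where it relies on conservation of energy.

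### Conventions

We use only Gronwall's inequality and basic ODE theory for $C^1$ vector fields: existence, uniqueness, continuation and $C^1$ dependence on the data.

Until the last step of the proof, $0<T\le1$. A *field* is any $F\in C^1([0,T]\times\overline\Omega;\mathbb R^3)$. It need not solve any equation. We write $\|u\|_t$ for the supremum of $|u|$ over times in $[0,t]$ and all other variables, and
$$\|F\|_{1,t}=\|F\|_t+\|\partial_tF\|_t+\|\partial_xF\|_t .$$
Functions compactly supported in $x\in\Omega$ are extended by zero to $x\in\mathbb R$. Constants depend only on their subscripts and on the data, which include $\psi,r_0,r_1$.

## 2. Particles in a given field

The characteristics $Z=(X,V)$ of a field $F$ solve $\dot X=\hat V_1$, $\dot V=K_F(s,X,V)$. Along them,
$$\frac{d}{ds}V_0=\hat V\cdot(E_1,E_2),\qquad \frac d{ds}\big(V_2+\psi(X)\big)=E_2-\hat V_1B .\tag{1}$$
The external field appears on neither right-hand side.

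**Lemma 1 (confinement).** *For every compact $S\subset\Omega\times\mathbb R^2$ and $R>0$ there is a compact convex set $S^R\subset\Omega\times\mathbb R^2$ with the following property. If $\|F\|_T\le R$, every characteristic that meets $S$ at some time exists on all of $[0,T]$ and stays in $S^R$.*

*Proof.* Choose $N\ge1$ with $v_0+|\psi(x)|\le N$ on $S$. As long as the characteristic exists, (1) gives
$$V_0\le N+R,\qquad |V_2+\psi(X)|\le N+2R,\qquad\text{hence}\qquad|\psi(X)|\le2N+3R.\tag{2}$$
Choose $a<b$ in $\Omega$ such that $S\subset(a,b)\times\mathbb R^2$ and $|\psi(a)|,|\psi(b)|>2N+3R$. By (2), $X$ never equals $a$ or $b$. The characteristic therefore stays in $S^R=[a,b]\times\{v_0\le N+R\}$, and so extends to $[0,T]$. ∎

Let $Z_F(s;t,z)$ be the characteristic through $z=(x,v)$ at time $t$. By Lemma 1 with $S=\{z\}$, it extends back to $s=0$. Hence, for each field $F$, problem (V) has exactly one $C^1$ solution,
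$$f_F(t,z)=f^0\big(Z_F(0;t,z)\big),\qquad\text{and}\qquad 0\le f_F\le\sup f^0 .\tag{3}$$
Let $S_0=\operatorname{supp}f^0$, and choose $P_0\ge1$ with $v_0\le P_0$ on $S_0$. Lemma 1 and (1) give
$$\operatorname{supp}f_F(t)\subset S_0^R\ \text{ if }\|F\|_T\le R,\qquad\quad v_0\le P_0+\int_0^t\|F\|_s\,ds\ \text{ on }\operatorname{supp}f_F(t).\tag{4}$$

Next, if $\|F\|_{1,T},\|G\|_{1,T}\le L$, then
$$\|f_F-f_G\|_t\le C_L\int_0^t\|F-G\|_s\,ds .\tag{5}$$
To see this, note that both densities vanish at $(t,z)$ unless $z\in S:=S_0^L$. For $z\in S$, both characteristics through $(t,z)$ stay in the compact convex set $S^L$. On that set $(\hat v_1,K_F)$ is Lipschitz in $(x,v)$ with a constant $C_L$, and $|K_F-K_G|\le2|F-G|$. Gronwall's inequality gives
$$|Z_F(0;t,z)-Z_G(0;t,z)|\le 2e^{C_L}\int_0^t\|F-G\|_s\,ds.$$
Since $f^0$ is Lipschitz, (5) follows from (3).

Finally, $\nabla_v\cdot K_F=0$ because $\hat v=\nabla_vv_0$. So the pair $(g,h)=(f_F,K_Ff_F)$ satisfies
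$$\partial_tg+\hat v_1\partial_xg+\nabla_v\cdot h=0 .\tag{6}$$

## 3. The field of given particles

In this section $g$ and $h=(h_1,h_2)$ are any $C^1$ functions that satisfy (6) and are supported in $[0,T]\times S$, with $S\subset\Omega\times\mathbb R^2$ compact. For $x\in\mathbb R$ put
$$w_\pm(t,x)=-\int_0^t\langle\hat v_2g\rangle\big(s,x\mp(t-s)\big)\,ds .$$
Define a field $\mathcal Mg$, linear in $g$, by the method of images:
$$\begin{gathered}E_1=\int_0^x\langle g\rangle(t,y)\,dy,\\ k_+=w_+(t,x)+r_0w_-(t,-x),\qquad k_-=w_-(t,x)+r_1w_+(t,2-x).\end{gathered}\tag{7}$$
Define the vacuum field $F^{\rm vac}$ by $E_1=\lambda$ and $k_\pm=k^0_\pm(x\mp t)$, where the initial data are extended by
$$k^0_+(-s)=r_0k^0_-(s)+b_0(s),\qquad k^0_-(1+s)=r_1k^0_+(1-s)+b_1(s)\qquad(0<s\le1).$$
Condition (C) says exactly that these extensions are $C^1$.

**Lemma 2.** *The unique $C^1$ solution of* (M), (B) *on $[0,T]$, with $g$ in place of $f$, is $F^{\rm vac}+\mathcal Mg$.*

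*Proof.* By construction $F^{\rm vac}$ solves the problem with $g=0$. The equations for $E_1$ follow from $\partial_t\langle g\rangle+\partial_x\langle\hat v_1g\rangle=0$, which is (6) integrated in $v$.

We have $(\partial_t\pm\partial_x)w_\pm=-\langle\hat v_2g\rangle$ and $w_\pm|_{t=0}=0$. The image terms in (7) solve the homogeneous equations, because $-x$ and $2-x$ lie outside $\Omega$. Since $t\le1$,
$$w_+(t,0)=w_+(t,2)=w_-(t,1)=w_-(t,-1)=0,$$
so (7) satisfies (B) with $b_0=b_1=0$. This proves existence.

The difference of two solutions has $E_1=0$, and its components $k_\pm$ are constant along light rays. Its outgoing traces $k_-(t,0)$ and $k_+(t,1)$ vanish, since for $t\le 1$ their rays start at time $0$. By (B) its incoming traces vanish too. Hence $k_\pm=0$. ∎

The next lemma is the main estimate.

**Lemma 3 (flux through a light ray).**

(i) *Suppose that $g\ge0$, and that $v_0\le P$ on $\operatorname{supp}g(s)$ for all $s\le t$, where $P\ge1$. Let $q=\iint g(0,x,v)\,dv\,dx$. Then*
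$$\|\mathcal Mg\|_t\le(2+|r_0|+|r_1|)\,qP .\tag{8}$$

(ii) *For $g$ of any sign,*
$$\|\mathcal Mg\|_{1,t}\le C_S\Big(\|g\|_t+\int_0^t\|h\|_s\,ds\Big).\tag{9}$$

*Proof.* By monotonicity in $t$, it suffices to prove the pointwise bounds at time $t$. Fix $x\in\mathbb R$ and a sign, and let $y(s)=x\mp(t-s)$ be the light ray through $(t,x)$. For a weight $\phi\in C^1(\mathbb R^2)$ put
$$I_\phi(s)=\int_{-\infty}^{y(s)}\langle\phi g\rangle(s,\eta)\,d\eta .$$
Using $\dot y=\pm1$, equation (6) and an integration by parts in $v$, we obtain
$$I_\phi'(s)=\big\langle(\pm1-\hat v_1)\phi g\big\rangle(s,y(s))+\int_{-\infty}^{y(s)}\langle\nabla\phi\cdot h\rangle(s,\eta)\,d\eta .\tag{10}$$

(i) Take $\phi=1$. By (6) the total charge equals $q$ at all times. Thus $0\le I_1\le q$, and $0\le E_1\le q$ in (7). Integrating (10) gives
$$\int_0^t\big\langle(1\mp\hat v_1)g\big\rangle(s,y(s))\,ds=\pm\big(I_1(t)-I_1(0)\big)\le q .$$
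Now $2|v_2|\le1+v_2^2=(v_0-v_1)(v_0+v_1)\le2v_0(v_0\mp v_1)$. Dividing by $2v_0$,
$$|\hat v_2|\le v_0\,(1\mp\hat v_1).\tag{11}$$
Therefore $|w_\pm(t,x)|\le qP$. Since $|(E_2,B)|\le\max(|k_+|,|k_-|)$, (8) follows from (7).

(ii) Take $\phi=\hat v_2/(\pm1-\hat v_1)$, which is smooth because $|\hat v_1|<1$. Integrating (10) now gives
$$w_\pm(t,x)=I_\phi(0)-I_\phi(t)+\int_0^t\!\int_{-\infty}^{y(s)}\langle\nabla\phi\cdot h\rangle(s,\eta)\,d\eta\,ds .$$
On the right, $x$ occurs only in the upper limits of integration. Hence
$$\partial_xw_\pm(t,x)=\langle\phi g\rangle(0,x\mp t)-\langle\phi g\rangle(t,x)+\int_0^t\langle\nabla\phi\cdot h\rangle(s,y(s))\,ds .$$
As $\phi$ and $\nabla\phi$ are bounded on $S$, this is bounded by the right side of (9). So is $\partial_tw_\pm=\mp\partial_xw_\pm-\langle\hat v_2g\rangle$. The remaining quantities $w_\pm$, $E_1$, $\partial_xE_1=\langle g\rangle$ and $\partial_tE_1=-\langle\hat v_1g\rangle$ are bounded directly by $C_S\|g\|_t$. ∎

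## 4. Proof of the Theorem

Define a map from fields to fields by
$$\Phi F=F^{\rm vac}+\mathcal Mf_F .$$
By (3) and Lemma 2, a pair $(f,F)$ is a $C^1$ solution on $[0,T]$ if and only if $f=f_F$ and $F=\Phi F$. The map $\Phi$ has three properties.

**(a)** *There is a constant $A>0$ such that every field $F$ satisfies*
$$\|\Phi F\|_t\le A\Big(1+\int_0^t\|F\|_s\,ds\Big).$$
This is (8) for $g=f_F$, with $q=\|f^0\|_{L^1}$ and with $P=P_0+\int_0^t\|F\|_s\,ds$ from (4).

**(b)** *If $\|F\|_T\le R$, then $\|\Phi F\|_{1,T}\le C_R$.*

Apply (9) to $(g,h)=(f_F,K_Ff_F)$. By (3) and (4), $f_F$ is bounded by $\sup f^0$ and supported in $S_0^R$, where $|K_F|\le C_R$.

**(c)** *If $\|F\|_{1,T},\|G\|_{1,T}\le L$, then*
$$\|\Phi F-\Phi G\|_{1,t}\le C_L\int_0^t\|F-G\|_s\,ds .$$
Subtracting the two equations (6) shows that
$$g=f_F-f_G,\qquad h=K_F\,g+(K_F-K_G)f_G$$
also satisfy (6). They are supported in $S_0^L$, and $\|h\|_s\le C_L(\|g\|_s+\|F-G\|_s)$. Since $\Phi F-\Phi G=\mathcal Mg$, the claim follows from (9) and (5).

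**Existence on $[0,T]$.** Let $F_0=0$ and $F_{n+1}=\Phi F_n$. By (a) and induction, $\|F_n\|_t\le Ae^{At}$. By (b), there is then an $L$ with $\|F_n\|_{1,T}\le L$ for all $n$. By (c) and induction,
$$\|F_{n+1}-F_n\|_{1,t}\le L\,\frac{(C_Lt)^n}{n!}.$$
So $F_n$ converges in $C^1$ to a field $F$, and (c) gives $\Phi F=F$. By (3) and (4), $f=f_F$ is nonnegative and compactly supported in $[0,T]\times\Omega\times\mathbb R^2$.

**Uniqueness on $[0,T]$.** Two fixed points $F,G$ satisfy (c) for some $L$. Hence $\|F-G\|_t\le C_L\int_0^t\|F-G\|_s\,ds$, and $F=G$ by Gronwall's inequality.

**All times.** We may take $T=1$, whatever the size of the data. The new data $f(1)$, $k_\pm(1,\cdot)$, $E_1(1,0)=\lambda$ and $b_i(1+\cdot)$ again satisfy the hypotheses. In particular, (C) follows from (B) and its time derivative at $t=1$, because $f(1)$ vanishes near the walls.

We can therefore solve uniquely on $[1,2]$, then on $[2,3]$, and so on. At each junction the two pieces agree, and so do their derivatives in $x$ and $v$. By the equations, their time derivatives agree as well. The pieces form the unique global $C^1$ solution, and it has the stated sign and support properties. ∎

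## 5. Comparison with the earlier proof

| Task | In [1] | Here |
|---|---|---|
| Bound the field | Local energy identity, Green's theorem on a truncated cone, global energy balance | (10) with $\phi=1$ |
| Confine the particles | Internal vector potential and Faraday's law | (1), valid for any field |
| Bound derivatives of the field | Splitting of $\partial_x$, with terms from the walls | (10) with a second weight |
| Bound derivatives of $f$ | Differentiated Vlasov equation for $C^2$ solutions | Not needed |
| Treat $C^1$ data | Density argument | Not needed |
| Converge in $C^1$ | Referred to [5] | (c) |
| Prove uniqueness | Separate argument | (c) |

The first row also explains why the construction is short. For Picard iterates, the energy identity acquires the source term $j^n\cdot(E^{n-1}-E^n)$, where $j^n=\langle\hat vf^n\rangle$. An energy bound for solutions therefore does not transfer to the iterates without a further argument. Charge is conserved exactly by every iterate, so no separate a priori theory or continuation criterion is needed.

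The cost is that our bounds on the field and the momenta grow exponentially in time, whereas the a priori bounds in [1] grow polynomially when the boundary traces are bounded. These rates are not part of the theorem.
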